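\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\finish}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo1}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\one}{\mathbf{1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Conics, Lagrangian planes, and nearly integrable $SO(3)$ structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

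\begin{abstract}
We show that a nearly integrable irreducible $SO(3)$ structure in dimension five need not be locally homogeneous. The examples live on spaces of conics cut out by Lagrangian planes on a quadric in $\CP^5$, and include an explicit two--parameter family on the compact manifold $SU(3)/SO(3)$. Locally the construction gives every structure whose torsion lies in the three--dimensional representation, and our family contains every such structure on a compact simply connected manifold. We also obtain compact inhomogeneous nearly integrable structures in dimensions $8$, $14$ and $26$.
\end{abstract}
\maketitle

\section{Introduction}
An irreducible $SO(3)$ structure on a five--manifold consists of a Riemannian metric $g$ and a symmetric cubic form $G$, modelled on the two classical invariants of a binary quartic. These structures were proposed by Friedrich \cite{Fr}, and their theory was developed by Bobie\'nski and Nurowski \cite{BN}. If $G$ is parallel for the Levi--Civita connection $\nabla$, then the manifold is locally one of $\R^5$, $SU(3)/SO(3)$ and $SL(3,\R)/SO(3)$. The structure is called {\em nearly integrable} if it satisfies the weaker condition
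\be\label{NI}
(\nabla_XG)(X,X,X)=0\quad\mbox{for all vectors } X.
\ee
This analogue of the nearly K\"ahler condition holds iff there is a compatible connection with totally skew torsion \cite{BN}. The torsion then has two irreducible components, of dimensions three and seven. We say that the structure is {\em of type $V_2$} if the second one vanishes. Nurowski \cite{Nu} extended (\ref{NI}) to dimensions $8$, $14$ and $26$, where $SO(3)$ is replaced by $SU(3)$, $Sp(3)$ and $F_4$.

Many homogeneous solutions of (\ref{NI}) in dimension five were found in \cite{BN}, by Chiossi and Fino \cite{CF}, and by Agricola, Becker-Bender and Friedrich \cite{ABF}. The system is overdetermined, and Nurowski raised the question whether all its solutions are locally homogeneous. As far as we know this has remained open. Inhomogeneous examples are known for the conformal analogue in signature $(3,2)$, which is a less restrictive problem \cite{GN}. There are homogeneous examples in dimensions $8$ and $14$ \cite{Nu,AFH}. In dimension $26$ we know of no earlier example with $\nabla G\neq0$.

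A special case of our construction is the description of $SL(3,\R)/SO(3)$ given by Dunajski and Tod \cite{DT}. A point is a plane conic, a tangent vector restricts to a binary quartic on this conic, and $g$ and $G$ are the transvectants of the quartic. In \S\ref{sec_conics} we shall let the plane move as well. We fix a quadric in $\CP^5$ and consider its sections by Lagrangian planes, up to the Hamiltonian flow of the quadric. The resulting structure is nearly integrable (Proposition \ref{prop_NI}), and it determines the quadric (Proposition \ref{prop_inv}). The argument works in all four dimensions, and in \S\ref{sec_compact} it leads to

\begin{theo1}\label{main1}
Let $M$ be one of the compact manifolds
\[
SU(3)/SO(3),\qquad SU(3),\qquad SU(6)/Sp(3),\qquad E_6/F_4 .
\]
Each triple $a_1\geq a_2\geq a_3>0$ gives a nearly integrable structure $(g_a,G_a)$ on $M$, and different triples give structures which are not locally isomorphic. If $a_1=a_3$ the structure is the symmetric one. Otherwise it is not locally homogeneous.
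\end{theo1}

\noindent
Rescaling the triple is a homothety, so there are two essential parameters. In \S\ref{sec_local} and \S\ref{sec_global} we shall establish a converse in dimension five.

\begin{theo1}\label{main2}
Let $(M,g,G)$ be a nearly integrable $SO(3)$ structure of type $V_2$.
\begin{enumerate}
\item Locally it arises from a quadratic form on the symplectic space $\R^6$ by the construction of \S\ref{sub_gl2}. The form is unique up to the action of $Sp(6,\R)$.
\item If $M$ is compact and simply connected, then the structure is isomorphic to $(SU(3)/SO(3),g_a,G_a)$ for a unique triple $a$.
\end{enumerate}
\end{theo1}

\noindent
We do not classify the structures whose seven--dimensional torsion component is non--zero.

Several ingredients have precedents. Taking the quotient of a conformal geometry by a symmetry is the idea of the Jones--Tod correspondence \cite{JT}. The role of Legendrian rational curves in $GL(2)$ geometry was found by Bryant \cite{Br1}. Hypersurfaces in the Lagrangian Grassmannian, as opposed to its quotients, carry the $GL(2)$ structures studied in \cite{FHK,Sm}. Our way of integrating the structure equations follows the treatment of Bochner--K\"ahler metrics by Bryant \cite{Br2}, and of special symplectic connections by Cahen and Schwachh\"ofer \cite{CS}.

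\section{Conics in Lagrangian planes}\label{sec_conics}
\subsection{$GL(2)$ structure from a quadric}\label{sub_gl2}
Let $(x,y)\in\R^3\oplus\R^3$ be Darboux coordinates, and let $\Sigma$ be the six--dimensional Grassmannian of Lagrangian subspaces $\Pi\subset\R^6$. It has a chart $\Pi=\{(Ay,y)\}$, where $A$ is a symmetric matrix, and $T_\Pi\Sigma=\sym^2(\Pi^*)$. A quadratic form $h$ on $\R^6$ defines an element of $\mathfrak{sp}(6,\R)$ by
\[
\dot x=\tfrac12\,\partial h/\partial y,\qquad \dot y=-\tfrac12\,\partial h/\partial x,
\]
and hence a vector field $K$ on $\Sigma$. The value of $K$ at $\Pi$ is $h|_\Pi$.

Suppose that $h|_\Pi$ is positive definite. Then the plane $\mathbb{P}(\Pi\otimes\C)$ meets the quadric $\{h=0\}\subset\CP^5$ in an irreducible conic $C_\Pi$ without real points. Restricting quadratic forms to $C_\Pi\cong\CP^1$ gives an isomorphism
\[
(T_\Pi\Sigma/\R K)\otimes\C\cong H^0(\CP^1,\mathcal{O}(4))=\sym^4(\C^2).
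\]
Thus vectors tangent to the local space $M$ of orbits of $K$ are binary quartics. We normalise their quadratic and cubic invariants by
\be\label{gG}
g(X,X)=\tr(\Theta_0^{\,2}),\qquad G(X,X,X)=\tr(\Theta_0^{\,3}),\qquad\mbox{where}\quad \Theta=(h|_\Pi)^{-1}X .
\ee
Here and below the subscript $0$ on a matrix expression denotes the trace--free part.

If $h=x^Ty$, then $h|_\Pi=A$ and the flow of $K$ rescales $A$. In this case $M$ is the space of plane conics of \cite{DT}.

\subsection{The four distinguished dimensions}
Let $J$ be the Jordan algebra of Hermitian $3$ by $3$ matrices over $\R,\C,\mathbb{H}$ or $\mathbb{O}$, with product $x\circ y=(xy+yx)/2$, unit $e$, and inner product $\langle x,y\rangle=\tr(x\circ y)$. Set
\[
L(x)y=x\circ y,\qquad P(x)=2L(x)^2-L(x^2).
\]
In the associative cases $P(x)y=xyx$. The standard facts about $J$ which we need are listed in the Appendix. The trace--free subspace $V\subset J$ has dimension $5$, $8$, $14$ or $26$, and carries the symmetric forms
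\be\label{model}
g(X,Y)=\langle X,Y\rangle,\qquad G(X,Y,Z)=\langle X\circ Y,Z\rangle .
\ee
They determine the product, so their stabiliser is $H=\Aut(J)$.

\begin{defi}
An $H$ structure is a pair of tensors $(g,G)$ which is isomorphic to (\ref{model}) at each point. It is nearly integrable if (\ref{NI}) holds.
\end{defi}

\noindent
This agrees with \cite{BN,Nu} up to a constant factor in $G$.

Let $\cone\subset J$ be the cone of positive definite elements. The conformal compactification $\Sigma$ of $J$ has a transitive group $\Co(J)$, which preserves a field of open cones equal to $\cone$ on the chart $J$. The Lie algebra $\mathfrak g$ of $\Co(J)$ consists of the vector fields
\[
c+Bx+P(x)b,\qquad b,c\in J,\quad B\in\Der(J)\oplus L(J).
\]
For $K\in\mathfrak g$ let $\Sigma_K$ be the open set on which $K$ lies in the cone. A {\em frame} at $u\in\Sigma_K$ is a linear isomorphism $J\to T_u\Sigma$ which takes $\cone$ to the cone and $e$ to $K(u)$. The group $H$ acts simply transitively on the frames at $u$, and each frame identifies $T_u\Sigma/\R K$ with $J/\R e\cong V$.

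Therefore any hypersurface $M\subset\Sigma_K$ transverse to $K$ inherits an $H$ structure. We call it the {\em reduction by $K$}. The flow of $K$ gives local isomorphisms between different transversals. Over $\R$ this is the structure (\ref{gG}).

\begin{lemma}\label{lem_normal}
Given a frame at $u\in\Sigma_K$, there exists $\gamma\in\Co(J)$ such that $\gamma(0)=u$, the differential of $\gamma$ at $0$ is the frame, and
\be\label{normal}
\gamma^*K=e+\delta x+P(x)b,\qquad\mbox{where}\quad \delta\in\Der(J),\quad b\in J.
\ee
\end{lemma}
\noindent{\bf Proof.}
The group $\Co(J)$ is transitive and contains all linear automorphisms of $\cone$. So we can meet the first two conditions, and the constant term of $\gamma^*K$ is then $e$. The flow of $P(x)c$ fixes the origin to first order, and $[e,P(x)c]=2L(c)x$. Composing with this flow, for a suitable $c$, removes the $L(J)$ component of the linear term.
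\finish

\subsection{Near integrability}
\begin{prop}\label{prop_NI}
Every reduction is nearly integrable. In the frame of Lemma \ref{lem_normal},
\be\label{nablaG}
(\nabla_XG)(\xi,\xi,\xi)=3\langle X,\ \eta\circ\delta\xi-\xi\circ\delta\eta\rangle,\qquad\mbox{where}\quad \eta=(\xi^2)_0 ,
\ee
and the linear map $\delta\mapsto\nabla G$ is injective.
\end{prop}
\noindent{\bf Proof.}
Take $K$ in the form (\ref{normal}), and use $V\subset J$ as the transversal. The map $P(K(x)^{1/2})$ is a frame at $x$. The components of a vector $X\in V$ in this frame are
\be\label{coframe}
\big(P(K(x)^{-1/2})X\big)_0=X-(\delta x\circ X)_0+O(|x|^2).
\ee
Hence, to first order in $x$, and with the constant form (\ref{model}) on the right,
\[
g_x(Y,Z)=\langle Y,Z\rangle-2G(\delta x,Y,Z),\qquad
G_x(\xi,\xi,\xi)=G(\xi,\xi,\xi)-3G(\delta x,\xi,\eta).
\]
The Christoffel symbols at the origin are given by
\[
\langle\Gamma(X,Y),Z\rangle=-G(\delta X,Y,Z)-G(\delta Y,X,Z)+G(\delta Z,X,Y).
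\]
Therefore
\begin{align*}
(\nabla_XG)(\xi,\xi,\xi)&=-3G(\delta X,\xi,\eta)-3\langle\Gamma(X,\xi),\eta\rangle\\
&=3G(\delta\xi,X,\eta)-3G(\delta\eta,X,\xi),
\end{align*}
which is (\ref{nablaG}). Now put $X=\xi$. As $\delta\eta=2\,\xi\circ\delta\xi$, both terms are multiples of $\langle\delta\eta,\eta\rangle$. This vanishes because derivations are skew, and (\ref{NI}) follows.

To prove injectivity take a Jordan frame $c_1,c_2,c_3$. The relations $\delta c_i=2c_i\circ\delta c_i$ and $\sum\delta c_i=0$ imply that $\delta c_i=\sum_{j\neq i}d_{ij}$, where $d_{ij}=-d_{ji}$ lies in the Peirce space $J_{ij}$. For $\xi=c_1-c_2$ we have $\eta=(c_1+c_2-2c_3)/3$, and
\[
\eta\circ\delta\xi-\xi\circ\delta\eta=\sum_{i<j}(\xi_i\eta_j-\xi_j\eta_i)\,d_{ij}=\tfrac23\,(d_{12}-d_{13}+d_{23}).
\]
If $\nabla G=0$ then $\delta$ annihilates every Jordan frame, and so $\delta=0$.
\finish

\subsection{Recovering the vector field}
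\begin{prop}\label{prop_inv}
Let $M$ and $M'$ be reductions by $K$ and $K'$. Their germs at $u$ and $u'$ are isomorphic iff some element of $\Co(J)$ takes $(u,K)$ to $(u',K')$.
\end{prop}
\noindent{\bf Proof.}
Such an element clearly induces an isomorphism. Conversely, given an isomorphism, choose frames at $u$ and $u'$ which correspond under it. It is enough to show that the two normal forms (\ref{normal}) coincide. We have $\delta=\delta'$ by Proposition \ref{prop_NI}.

The left hand side of (\ref{coframe}) depends on $x$ only through $K(x)$. It follows that at the origin both $\nabla^2G$ and the scalar curvature are sums of a term linear in $b$ and a term quadratic in $\delta$. We must show that the two linear terms together determine $b$, and to do so we can assume that $\delta=0$. In this case
\[
K(x+y)=e+P(x)b+2\big([L(x),L(b)]+L(x\circ b)\big)y+P(y)b .
\]
Thus the derivation which Lemma \ref{lem_normal} attaches to the point $x$, and to the frame $P(K(x)^{1/2})$, is
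\be\label{deltax}
\delta(x)=2[L(x),L(b)]+O(|x|^2).
\ee
By Proposition \ref{prop_NI}, $\nabla^2G$ vanishes at the origin only if $L(b)$ commutes with every $L(x)$, that is only if $b\in\R e$.

Finally let $b=e$. The Cayley transform (\ref{cayley}) takes $e+x^2$ to $2iu$. This vector field commutes with the compact group which acts transitively on the transversal $\det u=1$. The reduction is therefore an irreducible symmetric space of compact type, and its scalar curvature is not zero.
\finish

\section{Compact inhomogeneous examples}\label{sec_compact}
We shall use the realisation $\Sigma=\{u\in J\otimes\C:\ \bar u=u^{-1}\}$, in which the chart $J$ is embedded by
\be\label{cayley}
u=(e+iy)\circ(e-iy)^{-1},\qquad y\in J .
\ee
The hypersurface $M=\{u\in\Sigma:\det u=1\}$ is the manifold listed in Theorem \ref{main1}.

\medskip
\noindent{\bf Proof of Theorem \ref{main1}.}
Let $a=\diag(a_1,a_2,a_3)$, and consider the vector field
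\[
K_a(u)=i\,a\circ u .
\]
The differential of (\ref{cayley}) is $2iP(e-iy)^{-1}$, so in the chart $K_a=\frac12P(e-iy)L(u)a$. On the Peirce space $J_{jk}$ of a Jordan frame diagonalising $y$, the operator $P(e-iy)L(u)$ acts by
\[
\tfrac12(1-iy_j)(1-iy_k)(u_j+u_k)=1+y_jy_k .
\]
Therefore
\be\label{Ka}
K_a=\tfrac12\big(a+P(y)a\big).
\ee
This shows that $K_a\in\mathfrak g$, and that $K_a$ lies in the open cone on the chart. By continuity it lies in the closed cone everywhere.

The flow of $K_e$ is $u\mapsto \exp(is)u$. It preserves the cones, and each of its orbits meets the chart, so $K_e$ lies in the open cone everywhere. The same is then true of $K_a=K_{a-\epsilon e}+\epsilon K_e$, where $0<\epsilon<a_3$. Moreover
\be\label{transverse}
K_a(\det u)=i\tr(a)\det u .
\ee
Thus $M$ is transverse to $K_a$, and meets all of its orbits. We define $(g_a,G_a)$ to be the reduction by $K_a$. It is nearly integrable by Proposition \ref{prop_NI}, and we have seen that it is the symmetric structure if $a\in\R e$.

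The substitution $y=\frac12P(a^{1/2})x$ turns (\ref{Ka}) into $e+P(x)b$ with $b=a^2/4$. Hence $\nabla G_a$ vanishes at the point $u=e$. If $a_1\neq a_3$, then $b\notin\R e$, and (\ref{deltax}) shows that $\nabla G_a$ is non--zero at points arbitrarily close to $e$. The structure is therefore not locally homogeneous.

It remains to recover $a$. By Proposition \ref{prop_inv} any germ of the structure determines the spectrum of $\operatorname{ad}K_a$. In the coordinate $u$ the algebra $\mathfrak g\otimes\C$ is again a sum of constant, linear and quadratic fields, and $K_a=iL(a)$. The eigenvalues of $-i\operatorname{ad}K_a$ are therefore
\[
0,\qquad \pm a_j,\qquad \tfrac12(\pm a_j\pm a_k)\quad (j<k),
\]
where those of the second kind are counted once, and those of the third kind $d=\dim J_{12}$ times. With multiplicities, the two largest are $a_1$ and $(a_1+a_2)/2$. The sum of the squares of all of them is $(2+2d)(a_1^2+a_2^2+a_3^2)$. These three numbers determine $a$.
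\finish

\subsection{The five--dimensional example}
Over $\R$ we have $M=\{u\in SU(3):u=u^T\}$. The frames have the form $X\mapsto kXk^T$, where $k$ is a complex matrix with $kk^T=K_a(u)$. Thus (\ref{gG}) becomes
\[
g_a=\tr(\Theta_0^{\,2}),\qquad G_a=\tr(\Theta_0^{\,3}),\qquad\mbox{where}\quad \Theta=-2i\,(au+ua)^{-1}du .
\]
By (\ref{Ka}) the corresponding quadric is
\be\label{osc}
h=\tfrac12\sum_{j=1}^3a_j(x_j^2+y_j^2).
\ee
If the $a_j$ are distinct, then the stabiliser of $h$ in $Sp(6,\R)$ is a three--torus containing the flow of $K_a$. By Proposition \ref{prop_inv}, two points of $M$ have isomorphic neighbourhoods only if they lie on one orbit of this torus. These orbits meet $M$ in sets of dimension at most two, so no open subset of $M$ is locally homogeneous.

\section{Local classification in dimension five}\label{sec_local}
From now on $V$ is the space of real symmetric trace--free $3$ by $3$ matrices, and $\one$ is the identity matrix. We write $V_k$ for the real $SO(3)$ module of binary quantics of even degree $k$, so that $\so(3)=V_2$ and $V=V_4$. The intrinsic torsion of an $SO(3)$ structure can be identified with $\nabla G$, and it takes values in
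\[
V_4\otimes V_6=V_2\oplus V_4\oplus V_6\oplus V_8\oplus V_{10}.
\]
The structure is nearly integrable iff its intrinsic torsion lies in $\Lambda^3V=V_2\oplus V_6$ \cite{BN}, and it is of type $V_2$ iff it lies in $V_2$. Formula (\ref{nablaG}) shows that all reductions are of type $V_2$.

\subsection{An adapted connection}
Let $\theta$ be the tautological $V$--valued one--form on the $SO(3)$ frame bundle. We multiply matrix--valued forms without writing the wedge, and set $\sigma=\theta\theta$, so that $\sigma(X,Y)=[X,Y]$. A connection $\omega$ has exterior covariant derivative $D$, torsion $D\theta=d\theta+\omega\theta+\theta\omega$, and curvature $\Omega=d\omega+\omega\omega$.

For $t\in\so(3)$ the two--forms $(\theta t\theta)_0$ make up a copy of $V_2$ in the space of torsion tensors. We claim that it cannot be removed by a change of connection. The only copy of $V_2$ in $V^*\otimes\so(3)$ consists of the forms $t\theta+\theta t$, and these change the torsion by $t\sigma+\sigma t+2\theta t\theta$. Suppose that a fixed multiple of this equals $(\theta t\theta)_0$. Evaluating on pairs of diagonal matrices shows that the multiple is $1/2$. Then $(t\sigma+\sigma t)_0=0$, which is false.

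The forms $(\theta t\theta)_0$ therefore represent the $V_2$ summand of the intrinsic torsion. Consequently a structure of type $V_2$ has a connection and an equivariant $\so(3)$--valued function $t$ such that
\be\label{s1}
D\theta=\theta t\theta-\beta\one,\qquad\mbox{where}\quad\beta=\tfrac13\tr(\theta t\theta).
\ee

\subsection{The Bianchi identity}
\begin{lemma}\label{lem_bianchi}
Let $F\in\Lambda^2V^*\otimes\so(3)$ and $\tau\in V^*\otimes\so(3)$ be such that the three--form
\[
\Phi(F,\tau)=F\theta-\theta F+\theta\tau\theta
\]
takes values in $\R\one$. Then $\Phi(F,\tau)=0$, and there is a unique symmetric matrix $Q$ with
\be\label{solution}
F=-\theta Q\theta,\qquad \tau=[Q,\theta].
\ee
\end{lemma}
\noindent{\bf Proof.}
The pairs (\ref{solution}) satisfy $\Phi=0$, and the map from $Q$ to such a pair is injective. It is thus enough to show that the $SO(3)$ module $\mathcal S$ of all solutions has dimension at most six. We have
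\[
F\in V_0\oplus V_2\oplus2V_4\oplus V_6\oplus V_8,\qquad \tau\in V_2\oplus V_4\oplus V_6 .
\]

We first restrict the equation to the conic $v^Tv=0$ in $\CP^2$. This removes the trace term, and gives
\be\label{onconic}
\sum_{\rm cyclic}\Big(v^TF(X,Y)Zv+(Xv)^T\tau(Y)Zv\Big)=0 .
\ee
Parametrise the conic by a quadratic $v(\lambda)$ such that $m=v'$ satisfies $m^Tm=1$, and put $l=-v''$. Then $v^Tl=1$ and $v^Tm=m^Tl=l^Tl=0$. The matrices
\begin{gather*}
X_2=vv^T,\qquad X_1=vm^T+mv^T,\qquad X_0=vl^T+lv^T-2mm^T,\\
X_{-1}=ml^T+lm^T,\qquad X_{-2}=ll^T
\end{gather*}
form a basis of $V\otimes\C$, and they map $v$ to $0,0,v,m,l$ respectively. Moreover $X_2'=X_1$ and $X_1'=-X_0$.

Applying (\ref{onconic}) to $(X_2,X_1,Z)$ with arbitrary $Z$ gives $F(X_2,X_1)v=0$. Differentiating this in $\lambda$ and contracting with $m$ gives $m^TF(X_2,X_0)v=0$. Now (\ref{onconic}) applied to $(X_2,X_0,X_{-1})$ gives $m^T\tau(X_2)v=0$. Consider the torus for which $v,m,l$ have weights $1,0,-1$, so that $X_j$ has weight $j$. The only components of $(F,\tau)$ of weight three or more are
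\[
m^TF(X_2,X_1)v,\quad l^TF(X_2,X_1)v,\quad m^TF(X_2,X_0)v,\quad m^T\tau(X_2)v ,
\]
and they all vanish on $\mathcal S$. Hence $\mathcal S$ contains neither $V_6$ nor $V_8$.

For the other summands we evaluate $\Phi$ on one triple. Let $E_{ij}$ be the matrix units, and set
\[
W=\diag(-1,-1,2),\quad Y=\tfrac12\diag(1,-1,0),\quad Z=E_{12}+E_{21},\quad R=E_{12}-E_{21}.
\]
Then $[Y,Z]=R$, and $W$ commutes with $Y$ and $Z$. For any matrix--valued one--form $\rho$ we therefore have
\be\label{triple}
(\rho\sigma)(W,Y,Z)=\rho(W)R,\qquad(\sigma\rho)(W,Y,Z)=R\rho(W).
\ee
In particular $\theta^3(W,Y,Z)=-R$.

A copy of $V_2$ in $\mathcal S$ consists of pairs $F=c_1[s,\sigma]$, $\tau=c_2(s\theta+\theta s)$, where $c_1,c_2$ are fixed and $s$ runs over $\so(3)$. For these pairs
\[
\Phi=(c_2-c_1)(\theta s\sigma+\sigma s\theta)+c_1(s\theta^3+\theta^3s).
\]
If $s=R$ then $\Phi(W,Y,Z)=2c_2\diag(1,1,0)$, so $c_2=0$. Taking $s=E_{13}-E_{31}$ then gives $3c_1(E_{23}+E_{32})$, so $c_1=0$. Thus $\mathcal S$ contains no $V_2$.

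Next let $\tau=0$ and $F=c_1\theta U\theta+c_2(U\sigma+\sigma U)$, where $U$ runs over $V$. Then
\[
\Phi=(c_1-c_2)(\theta U\sigma-\sigma U\theta)+c_2[U,\theta^3].
\]
Its value on $(W,Y,Z)$ is $-c_1[Z,R]$ if $U=Z$, and $(2c_1-3c_2)(E_{23}+E_{32})$ if $U=E_{13}+E_{31}$. Both are scalar only if $c_1=c_2=0$. So these expressions for $F$ span both copies of $V_4$, and no non--zero combination of them lies in $\mathcal S$. It follows that $V_4$ occurs in $\mathcal S$ at most once, and $\dim\mathcal S\leq1+5$.
\finish

\subsection{Structure equations}
\begin{prop}\label{prop_structure}
If (\ref{s1}) holds, then $d\beta=0$, and there is an equivariant function $Q$ with values in symmetric matrices such that
\be\label{s2}
\Omega=-\theta Q\theta-\beta t,\qquad Dt=[Q,\theta],\qquad DQ=t\theta Q-Q\theta t .
\ee
\end{prop}
\noindent{\bf Proof.}
Differentiating (\ref{s1}) and using $D^2\theta=\Omega\theta-\theta\Omega$ gives
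\[
\Phi(\Omega+\beta t,\,Dt)=-d\beta\,\one .
\]
Lemma \ref{lem_bianchi} yields $d\beta=0$ and the first two equations in (\ref{s2}).

Set $\rho=DQ-t\theta Q+Q\theta t$. This is a horizontal one--form with values in symmetric matrices. Substituting the equations already found into $D^2t=[\Omega,t]$ and $D\Omega=0$ gives, respectively,
\[
\rho\theta+\theta\rho=0,\qquad\theta\rho\theta=0 .
\]
Hence $\rho\sigma=0$. By (\ref{triple}) we have $\rho(W)R=0$, so $\rho(W)$ is a multiple of $E_{33}$. Applying rotations to the triple we find that
\[
\rho(3zz^T-|z|^2\one)=c(z)\,zz^T\qquad\mbox{for all } z\in\R^3\setminus\{0\}.
\]
The left hand side is a quadratic polynomial in $z$, which forces $c$ to be constant. Summing over an orthonormal basis gives $c=0$. The matrices $3zz^T-|z|^2\one$ span $V$, so $\rho=0$.
\finish

\subsection{Reconstruction of the quadric}
\mbox{}

\noindent{\bf Proof of Theorem \ref{main2} (1).}
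Choose a section of the frame bundle over a contractible open set $\mathcal U\subset M$. Define a function and a one--form with values in $\mathfrak{sp}(6,\R)$ by
\[
\Lambda=\begin{pmatrix}\frac12t&\one\\[2pt] Q+\frac14t^2&\frac12t\end{pmatrix},\qquad
\alpha=\begin{pmatrix}\omega-\frac12\theta t&\theta\\[2pt] \frac12(Q\theta+\theta Q)+\frac14t\theta t&\ \omega-\frac12t\theta\end{pmatrix}.
\]
We claim that
\be\label{lax}
d\Lambda+[\alpha,\Lambda]=0,\qquad d\alpha+\alpha\alpha=-\beta\Lambda .
\ee
In the first equation the upper right block is an identity, the diagonal blocks are the formula for $Dt$, and the lower left block reduces to the formula for $DQ$. In the second equation the upper right block is (\ref{s1}), and the diagonal blocks reduce to the formula for $\Omega$. Thus $d\alpha+\alpha\alpha+\beta\Lambda$ has at most a lower left block. It commutes with $\Lambda$, as we see by differentiating the first equation, and this forces the remaining block to vanish.

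Choose $\phi_0$ on $\mathcal U$ with $d\phi_0=\beta$, and set $\phi=ds+\phi_0$ on $\mathcal U\times\R$. By (\ref{lax}) the connection $\alpha+\phi\Lambda$ is flat. So it equals $\gamma^{-1}d\gamma$ for some $\gamma:\mathcal U\times\R\to Sp(6,\R)$. The matrix $K=\gamma\Lambda\gamma^{-1}$ is constant, and $\partial_s\gamma=K\gamma$.

Let $\Pi_0=\{x=0\}$, and consider the map $\gamma\Pi_0:\mathcal U\times\R\to\Sigma$. Use $\gamma$ to identify the tangent spaces of $\Sigma$ along this map with $T_{\Pi_0}\Sigma$, the space of upper right blocks. The differential of the map is then $\theta+\phi\one$, and the vector field $K$ has the value $\one$. The map is therefore a local diffeomorphism into $\Sigma_K$ which takes $\partial_s$ to $K$. The reduction by $K$ has the coframe $(\theta+\phi\one)_0=\theta$, so it is the given structure. Uniqueness follows from Proposition \ref{prop_inv}.
\finish

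The quadric can be read off at any one point. It is equivalent to the quadratic form of $\Lambda$, which is
\be\label{ham}
h=|y+\tfrac12tx|^2-x^TQx .
\ee

\section{Compact simply connected five--manifolds}\label{sec_global}
\begin{prop}\label{prop_neg}
If $M$ is compact, simply connected and of type $V_2$, then $Q$ is negative definite at some point.
\end{prop}
\noindent{\bf Proof.}
Suppose first that $t$ vanishes identically. Then $\omega$ is the Levi--Civita connection, and (\ref{s2}) gives $Q=q\one$ with $q$ constant. The sectional curvature of an orthonormal pair $X,Y$ is $-q\,|[X,Y]|^2$. The Cartan--Hadamard theorem implies that $q<0$.

Otherwise consider a point where $f=-\frac12\tr(t^2)$ attains its maximum. Along a curve in the frame bundle on whose velocity $\omega=0$ and $\theta=X$ is constant, we have $t'=[Q,X]$ and $Q'=tXQ-QXt$. Hence
\[
f'=\tr\big(X[Q,t]\big),\qquad f''=-\tr\big([Q,X]^2\big)+\tr\big(Q'[t,X]\big).
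\]
At the maximum $[Q,t]=0$, so in a suitable frame
\[
t=wR,\qquad Q=\diag(q,q,r),\qquad\mbox{where}\quad w\neq0 .
\]
The inequality $f''\leq0$, for $X=E_{12}+E_{21}$ and for $X=E_{13}+E_{31}$, gives
\[
8qw^2\leq0,\qquad 2(q-r)^2+2w^2r\leq0 .
\]
If $q\neq0$, then $q<0$ and $r<0$, as required.

It remains to exclude $q=0$. Let $E\to M$ be the rank three bundle associated with $\R^3$. Along any curve $Q'=NQ+QN^T$, where $N=tX$, so $Q$ has constant rank and $\ker Q$ is a subbundle of $E$. Consider the connection $\widetilde Dz=Dz-\theta tz$ on $E$. If $Qz=0$, then $0=D(Qz)=Q\widetilde Dz$, so this connection preserves $\ker Q$. By (\ref{s1}) and (\ref{s2}) its curvature is
\[
\Omega-D(\theta t)+\theta t\theta t=-\sigma Q ,
\]
which vanishes on $\ker Q$.

If $q=0$, then the first two basis vectors lie in $\ker Q$ at the maximum of $f$. As $M$ is simply connected, they extend to global sections $z_1,z_2$ with $Qz_i=0$ and $Dz_i=\theta tz_i$. Now
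\[
d(z_1^Ttz_2)=-z_1^Tt\theta tz_2+z_1^T[Q,\theta]z_2+z_1^Tt\theta tz_2=0 .
\]
Therefore $z_1^Ttz_2=w$ everywhere, and $tz_2$ never vanishes. However at a maximum of $|z_2|^2$ we have $z_2^TXtz_2=0$ for all $X\in V$. Taking $X=z_2(tz_2)^T+(tz_2)z_2^T$ gives $|z_2|^2|tz_2|^2=0$, which is a contradiction.
\finish

\noindent{\bf Proof of Theorem \ref{main2} (2).}
At the point given by Proposition \ref{prop_neg} the form (\ref{ham}) is positive definite. By Williamson's theorem \cite{Wi} it is symplectically equivalent to (\ref{osc}) for some $a_1\geq a_2\geq a_3>0$. Every orbit of $K_a$ meets the hypersurface $\det u=1$, by (\ref{transverse}). So an open subset of $M$ is isomorphic to an open subset of $(SU(3)/SO(3),g_a,G_a)$.

By part (1) the tensors $g$ and $G$ are real analytic in normal coordinates. An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}. The extension takes $G$ to $G_a$ by analyticity, and the triple $a$ is unique by Theorem \ref{main1}.
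\finish

\section*{Appendix}
The following facts can be found in \cite{FK}, Chapters II--IV, VIII and X.

\subsection*{Jordan algebras}
A Jordan frame is a triple of orthogonal primitive idempotents $c_1,c_2,c_3$ with sum $e$. Every $x\in J$ has the form $\sum x_ic_i$ for some Jordan frame. The Peirce decomposition of the frame is $J=\bigoplus_{i\leq j}J_{ij}$, where $J_{ii}=\R c_i$, and the other three summands have dimension $d=1,2,4$ or $8$. The operators $L(x)$ and $P(x)$ act on $J_{ij}$ by $(x_i+x_j)/2$ and $x_ix_j$. One has $P(P(y)x)=P(y)P(x)P(y)$.

Derivations of $J$ are skew and annihilate $e$. The commutator $[L(x),L(b)]$ is a derivation, and it vanishes for all $x$ only if $b\in\R e$.

The group of linear automorphisms of $\cone$ contains $P(x)$ for every invertible $x$, and is transitive on $\cone$. Its Lie algebra is $\Der(J)\oplus L(J)$, and the stabiliser of $e$ is $\Aut(J)$.

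\subsection*{Conformal compactification}
The group $\Co(J)$ consists of the biholomorphisms of the tube $J+i\cone$. It is generated by the translations, the linear automorphisms of $\cone$, and the inversion $y\mapsto-y^{-1}$, whose differential is $P(y)^{-1}$. Its Lie algebra is $\mathfrak{sp}(6,\R)$, $\mathfrak{su}(3,3)$, $\so^*(12)$ or $\mathfrak e_{7(-25)}$. It acts transitively on the Shilov boundary $\Sigma=\exp(iJ)$. The map (\ref{cayley}) belongs to the complexified group, and identifies $J$ with the dense open set $\det(u+e)\neq0$ in $\Sigma$.

The compact group with Lie algebra $\Der(J)\oplus iL(V)$ acts linearly on $u$, and is transitive on $\{u\in\Sigma:\det u=1\}=\exp(iV)$. This exhibits the latter as the symmetric space $SU(3)/SO(3)$, $SU(3)$, $SU(6)/Sp(3)$ or $E_6/F_4$. Over $\R$ the manifold $\Sigma$ is the Lagrangian Grassmannian, and $\Co(J)=Sp(6,\R)/\{\pm1\}$.

\end{document}
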